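\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,mathrsfs,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\dom{\operatorname{dom}}
\newcommand\Vp{\mathrm{V.p.}}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\sA{{\mathscr A}}
\newcommand\sX{{\mathscr X}}
\newcommand\bF{{\mathbf F}}
\newcommand\bu{{\mathbf u}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\om{\omega}

\begin{document}

\title[Two spectra of a Dirac operator]{A short solution of the two-spectra
problem for Dirac operators with summable potentials}
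\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of the theorem of Albeverio, Hryniv, and
Mykytyuk on recovering a Dirac operator on $(0,1)$ with an $L_p$-potential from
two spectra. It yields existence, uniqueness, and the reconstruction formula
for every $p\in[1,\infty)$. The potential is found from a linear Volterra
equation, and the required asymptotics are read off from one infinite product
in a Banach algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

The purpose of this note is to give an elementary solution of the two-spectra
inverse problem for Dirac operators with summable potentials. Fix
$p\in[1,\infty)$. By a \emph{potential} we mean a matrix function $Q$ as in
\begin{equation}\label{eq:BQ}
  \ell_Q:=B\frac{d}{dx}+Q,\qquad
  B=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
  Q=\begin{pmatrix}q_1&q_2\\q_2&-q_1\end{pmatrix},
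\end{equation}
with real $q_1,q_2\in L_p(0,1)$. For $j=1,2$, let $\sA_j$ be the operator given
by $\ell_Q$ in $L_2((0,1),\bC^2)$ on the domain
\[
  \dom\sA_j:=\{\bu\in \mathrm{AC}([0,1],\bC^2)\mid
     \ell_Q\bu\in L_2((0,1),\bC^2),\ u_2(0)=u_j(1)=0\}.
\]

Consider two interlacing real sequences that differ from the unperturbed
spectra by Fourier coefficients of $L_p$-functions. Albeverio, Hryniv, and
Mykytyuk~\cite[Theorem~5.1]{AHM} proved that they are the spectra of $\sA_1$
and $\sA_2$ for exactly one potential, and expressed that potential through the
solution of the Krein equation. We prove this theorem in full; it is
Theorem~\ref{thm:main} below. The converse statement of~\cite{AHM}, that the
spectra always have this form, is neither used nor reproved here.

Inverse spectral theory for Dirac operators goes back to Krein's work on
accelerants~\cite{Kr1,Kr2} and to Gasymov and Levitan~\cite{GL}.
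See~\cite{LS} for continuous potentials and~\cite{AGKLS,De} for modern accounts
of Krein's method. After~\cite{AHM}, matrix-valued potentials were treated
in~\cite{MP1,Pu}, and the correspondence between accelerants and potentials
in~$L_p$ was shown to be a homeomorphism~\cite{MP2,Pu}. For square-integrable
potentials there are also results on stability~\cite{Hr}, on the associated
Hermite--Biehler functions~\cite{KM}, and on analytic isomorphisms between
potentials and spectral data~\cite{KZ1,KZ2}; the last paper surveys further
literature.

The proof in~\cite{AHM} solves the Krein and Gelfand--Levitan--Marchenko
equations by factorization in an operator algebra, applies the classical
inverse theory to smooth approximations, and passes to the limit. It also needs
Riesz bases of exponentials and the theorems of~\cite{HM} on zeros of entire
functions. Factorization remains the basis of the later $L_p$-theory
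in~\cite{MP2,Pu}. Two observations let us dispense with all these tools. The
first is that the potential need not be defined as the diagonal value of a
rough kernel. We define it by a linear Volterra equation, and then a single
identity, \eqref{eq:key}, gives both existence and uniqueness. The second is
that the canonical products over the spectra converge in the Banach algebra of
Fourier coefficients, which gives all the asymptotics at once. The spectra are
then identified by the residue theorem. Only textbook facts are quoted, chiefly
the Fredholm alternative and the convergence theorems for Fourier series.

We have not met these two arguments in the literature, but several ingredients
are borrowed. Recursion~\eqref{eq:rec} is an integrated form of Krein's
continuous Szeg\H{o} recursion, and the reflection symmetry
behind~\eqref{eq:key} is the one familiar from orthogonal polynomials on the
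circle; see~\cite{De,Kr1}. The algebra of Fourier coefficients, and the use of
Taylor series in it, come from~\cite{AHM,HM}. The proof of Lemma~\ref{lem:h}
and the quadratic form in Lemma~\ref{lem:f} are taken from~\cite{AHM}.

Section~\ref{sec:TK} represents solutions of the Dirac equation by a scalar
kernel. Section~\ref{sec:prod} deals with the canonical products and norming
constants, and Section~\ref{sec:krein} with the Krein equation. The pieces are
assembled in Section~\ref{sec:inv}. An appendix records the facts about Fourier
coefficients that we need.

We write $L_p$ for the complex space $L_p(0,1)$, $\|\cdot\|_p$ for its norm, and
\[
  (u,v):=\int_0^1u\ov v\,ds,\qquad
  \wh u(z):=\int_0^1u(s)e^{-2izs}\,ds,\qquad
  \om_n:=\pi(n+\tfrac12).
\]
The space $X_p$ consists of the sequences $(\wh g(\pi n))_{n\in\bZ}$ with
$g\in L_p$. The sign $\Vp$ denotes the limit of sums or products over
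$|n|\le N$. An entire function is called \emph{small} if it is
$o(e^{|\Im z|})$ as $|z|\to\infty$. For example, $e^{iz}\wh u(z)$ is small for
every $u\in L_1$: integrate by parts if $u$ is smooth, and approximate
otherwise.

\section{Transformation kernels}\label{sec:TK}

Identify $(u_1,u_2)^{\mathrm t}\in\bR^2$ with $u_1+iu_2$. Then $B$ becomes
multiplication by $-i$, the matrix $J:=\operatorname{diag}(1,-1)$ becomes
complex conjugation, and multiplication by $\zeta\in\bC$ has the matrix
$[\zeta]:=(\Re\zeta)I-(\Im\zeta)B$. Potentials correspond bijectively to
functions $q\in L_p$ through
\begin{equation}\label{eq:Qq}
  q=q_2-iq_1,\qquad Q=[q]JB.
\end{equation}
Let $\mathbf c(x,z)=(c_1,c_2)^{\mathrm t}$ solve $\ell_Q\mathbf c=z\mathbf c$
with $\mathbf c(0,z)=(1,0)^{\mathrm t}$. The eigenvalues of $\sA_j$ are the
zeros of the entire function $c_j(1,\cdot)$. For real $z=\la$ the solution is
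real, and the Cauchy problem for $E:=c_1+ic_2$ reads
\begin{equation}\label{eq:E}
  E'=i\la E+q\ov E,\qquad E(0)=1.
\end{equation}

For $x\in[0,1]$ introduce the truncation and the conjugate reflection
\[
  P_xu:=\chi_{(0,x)}u,\qquad
  (S_xu)(s):=\chi_{(0,x)}(s)\,\ov{u(x-s)}.
\]
Both have norm at most one in $L_p$ and are strongly continuous in $x$, and
$P_xS_x=S_xP_x=S_x$. Integrals of $L_p$-valued functions are Bochner integrals.

\begin{lemma}\label{lem:rec}
For every $q\in L_p$ there is a unique continuous family
$x\mapsto r_x=r^q_x\in L_p$ such that
\begin{equation}\label{eq:rec}
  r_x=P_xq+\int_0^xq(y)S_yr_y\,dy,\qquad 0\le x\le1.
\end{equation}
It satisfies $r_x=P_xr_x$ and
\begin{equation}\label{eq:repr}
  c_1(x,\la)+ic_2(x,\la)=e^{i\la x}\bigl(1+\wh{r_x}(\la)\bigr),
  \qquad\la\in\bR.
\end{equation}
The functions $c_1(1,z)-\cos z$ and $c_2(1,z)-\sin z$ are small.
\end{lemma}

\begin{proof}
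The $n$-th power of the real-linear integral operator in~\eqref{eq:rec} has
norm at most $\|q\|_1^n/n!$ in $C([0,1],L_p)$. So the equation is uniquely
solvable by iteration, and it shows that $r_x=P_xr_x$. Since
$\wh{S_yr_y}(\la)=e^{-2i\la y}\,\ov{\wh{r_y}(\la)}$, the function
$A(x):=1+\wh{r_x}(\la)$ obeys
\[
  A(x)=1+\int_0^xq(y)e^{-2i\la y}\,\ov{A(y)}\,dy.
\]
Hence $e^{i\la x}A(x)$ solves~\eqref{eq:E}, which is~\eqref{eq:repr}. Taking
real and imaginary parts, we see that $c_1(1,z)-\cos z$ and $c_2(1,z)-\sin z$
are linear combinations of the small functions $G(z):=e^{iz}\wh{r_1}(z)$ and
$\ov{G(\ov z)}$.
\end{proof}

The next lemma is needed only to put the answer in the form given
in~\cite{AHM}. As there, $G_p$ is the class of measurable kernels $K$ on
$[0,1]^2$ for which $x\mapsto K(x,\cdot)$ and $t\mapsto K(\cdot,t)$ are
continuous maps into $L_p$; matrix kernels are treated entrywise. Two such
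kernels that agree a.e.\ have the same section $K(\cdot,0)\in L_p$. Functions
on $(0,1)$ are extended by zero.

\begin{lemma}\label{lem:trace}
The kernel $r^q_x(x-t)$ has a version $K\in G_p$, and $K(\cdot,0)=q$.
\end{lemma}

\begin{proof}
Let $\rho(y,s)$ be a jointly measurable version of $(S_yr_y)(s)$ that vanishes
unless $0<s<y$. By~\eqref{eq:rec} we may take
\[
  K(x,t):=q(x-t)+\int_0^xq(y)\rho(y,x-t)\,dy.
\]
Then $K(x,\cdot)=\ov{S_xr_x}$ is continuous in $x$. Next, $(S_yP_tr_y)(s)$
equals $\rho(y,s)$ for $y<s+t$ and is zero otherwise. So for each $t$ we have
$K(\cdot,t)=\eta_t(\cdot-t)$, where
\[
  \eta_t:=q+\int_0^1q(y)S_yP_tr_y\,dy.
\]
By dominated convergence $t\mapsto\eta_t\in L_p$ is continuous, and
$\eta_0=q$. It remains to recall that translations are strongly continuous.
\end{proof}

\section{Characteristic functions and norming constants}\label{sec:prod}

We work in the unital Banach algebra of sequences $\sX_p=\bC\oplus X_p$
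described in Appendix~\ref{app:X}. The idea of the following lemma is to treat
all translates of a canonical product by multiples of $\pi$ as a single element
of $\sX_p$. The estimate for large $|\Im z|$ has a scalar predecessor
in~\cite[Lemma~3.3]{HM}.

\begin{lemma}\label{lem:prod}
Let $a\in X_p$ and
\[
  F_a(z):=\sin z\;\Vp\prod_{j\in\bZ}\Bigl(1+\frac{a_j}{\pi j-z}\Bigr).
\]
Then
\begin{itemize}
\item[(a)] $F_a$ is an entire function whose zeros, with multiplicities, are
the numbers $\pi j+a_j$;
\item[(b)] $z\mapsto\bigl((-1)^nF_a(z+\pi n)-\sin z\bigr)_{n\in\bZ}$ is an
entire function with values in~$X_p$;
\item[(c)] $F_a(z)-\sin z$ is small.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a_n=\wh g(\pi n)$ and put
$u_j(z):=(a_{n+j})_{n\in\bZ}/(\pi j-z)\in X_p$. The shifted sequence
$(a_{n+j})_n$ corresponds to $g(t)e^{-2\pi ijt}$, so it has the same norm
as~$a$. For $z\notin\pi\bZ$ the Fourier series
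\[
  \Vp\sum_j\frac{e^{-2\pi ijt}}{\pi j-z}=-\frac{e^{iz(1-2t)}}{\sin z},
  \qquad0<t<1,
\]
converges boundedly, its sum being smooth on $[0,1]$. By dominated convergence,
$\Vp\sum u_j(z)$ converges in $X_p$ to the sequence of Fourier coefficients of
$-g(t)e^{iz(1-2t)}/\sin z$.

Fix a disc, and choose $M$ so that $u_j$ is holomorphic there with
$\|u_j\|\le\frac12$ for $|j|>M$. For such $j$, uniformly in the disc,
\[
  \|\log(1+u_j)-u_j\|\le\|u_j\|^2=O(j^{-2}),\qquad
  \|u_j(z)-u_j(i)\|=O(j^{-2}).
\]
Hence $\Vp\sum_{|j|>M}\log(1+u_j)$ converges uniformly in the disc, and so does
\[
  \bF(z):=\sin z\;\Vp\prod_j\bigl(1+u_j(z)\bigr),
\]
the poles of the factors with $|j|\le M$ being cancelled by $\sin z$. Thus
$\bF$ is entire, and $\bF(z)-\sin z$ lies in the closed ideal $X_p$. The entry
of $\bF$ with index $0$ is $F_a$. It satisfies (a) because the product over
$|j|>M$ is an exponential. The entry with index $n$ is
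\[
  \sin z\lim_{N\to\infty}\prod_{|m-n|\le N}
     \Bigl(1+\frac{a_m}{\pi m-(z+\pi n)}\Bigr)=(-1)^nF_a(z+\pi n),
\]
since the factors tend to $1$. This gives (b).

The sequences in a compact subset of $X_p$ tend to zero uniformly. Hence (b)
shows that $F_a(z)-\sin z\to0$ as $z\to\infty$ in any horizontal strip. If
$y:=|\Im z|$ is large, then $\|u_j\|\le\frac12$ for all $j$, and
\[
  \Bigl\|\Vp\sum_j\log(1+u_j)\Bigr\|\le
  \frac{\|g(t)e^{y|1-2t|}\|_p}{\sinh y}
  +\sum_j\frac{\|a\|^2}{|\pi j-z|^2}.
\]
Both terms tend to zero as $y\to\infty$, uniformly in $\Re z$; for the first
use dominated convergence. So $F_a(z)/\sin z\to1$, and (c) follows.
\end{proof}

\begin{definition}\label{def:SD}
A pair of real sequences $\{(\la_n)_{n\in\bZ},(\mu_n)_{n\in\bZ}\}$ belongs to
$\mathrm{SD}_p$ if $\la_{n-1}<\mu_n<\la_n$ for all $n$ and the sequences
$a:=(\la_n-\om_n)$ and $b:=(\mu_n-\pi n)$ lie in $X_p$.
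\end{definition}

Fix such a pair, and set
\begin{equation}\label{eq:phipsi}
  \phi(z):=\Vp\prod_{n\in\bZ}\frac{\la_n-z}{\om_n},\qquad
  \psi(z):=(z-\mu_0)\,\Vp\prod_{n\ne0}\frac{\mu_n-z}{\pi n}.
\end{equation}
Euler's products for the cosine and the sine give
$\phi(z)=-F_a(z-\frac\pi2)$ and $\psi=F_b$. So $\phi$ and $\psi$ are entire,
real on $\bR$, and have simple zeros exactly at the $\la_n$ and the $\mu_n$
respectively. Moreover, $\phi-\cos$ and $\psi-\sin$ are small. The standard
lower bounds for $\cos$ and $\sin$ now yield $\delta>0$ such that, for all
large $N$ and each $F\in\{\phi,\psi,\sin\}$,
\begin{equation}\label{eq:lower}
  |F(z)|\ge\delta e^{|\Im z|}\qquad\text{on the circle }|z|=\pi(N+\tfrac14).
\end{equation}

\begin{lemma}\label{lem:zero}
If a small function $G$ vanishes at all the $\la_n$, or at all the $\mu_n$, or
on $\pi\bZ$, then $G=0$.
\end{lemma}

\begin{proof}
With the appropriate $F$, the quotient $G/F$ is entire and tends to zero on the
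circles~\eqref{eq:lower}. Apply the maximum principle.
\end{proof}

As in~\cite{AHM}, the norming constants are defined from the two sequences by
\begin{equation}\label{eq:al}
  \al_n:=-\frac1{\phi'(\la_n)\psi(\la_n)}.
\end{equation}

\begin{lemma}\label{lem:al}
All $\al_n$ are positive, and $(\al_n-1)\in X_p$. Also, there is $f\in L_p$
such that
\begin{equation}\label{eq:f}
  \phi(z)+i\psi(z)=e^{iz}\bigl(1+\wh f(z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prod}(b), the sequences
\[
  \Phi(z):=\bigl((-1)^n\phi(z+\pi n)\bigr)_n,\qquad
  \Psi(z):=\bigl((-1)^n\psi(z+\pi n)\bigr)_n
\]
are entire $\sX_p$-valued functions, equal to $\cos z$ and $\sin z$ modulo
$X_p$. In the Taylor series of $-\Phi'\Psi$ replace $z$ by the element
$\frac\pi2+a=(\la_n-\pi n)_n$ of $\sX_p$. The sum is the sequence $(1/\al_n)$,
and modulo $X_p$ it equals $\sin^2\frac\pi2=1$. Proposition~\ref{pro:inv} gives
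$(\al_n-1)\in X_p$. Both $\phi'(\la_n)$ and, by interlacing, $\psi(\la_n)$
alternate in sign. So the $\al_n$ have one sign, which is that of their
limit~$1$.

Finally, $\Phi(0)+i\Psi(0)-1\in X_p$, so some $f\in L_p$
satisfies~\eqref{eq:f} on $\pi\bZ$. The difference of the two sides
of~\eqref{eq:f} is small, and it vanishes by Lemma~\ref{lem:zero}.
\end{proof}

\section{The Krein equation}\label{sec:krein}

In this section $h$ is any function in $L_p(-1,1)$ with $h(-s)=\ov{h(s)}$ for
which the operator $(Tu)(t):=\int_0^1h(t-s)u(s)\,ds$ satisfies
\begin{equation}\label{eq:pos}
  ((I+T)u,u)>0\qquad\text{for all nonzero }u\in L_\infty.
\end{equation}
The restriction of $h$ to $(0,1)$ is also denoted by $h$. The scalar Krein
equation is
\begin{equation}\label{eq:kr}
  k_x+P_x(h+Tk_x)=0,\qquad0\le x\le1.
\end{equation}

\begin{lemma}\label{lem:fred}
Each $I+P_xT$ is injective on $L_1$. Equation~\eqref{eq:kr} has a unique
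solution $k_x\in L_p$, and $x\mapsto k_x$ is continuous.
\end{lemma}

\begin{proof}
Write $h=h_0+h_1$, where $h_1$ is a polynomial and $\|h_0\|_{L_1(-1,1)}$ is as
small as we please, in particular less than $1$. Correspondingly $T=T_0+T_1$,
where $T_1$ has finite rank and $\|T_0\|\le\|h_0\|_{L_1(-1,1)}$ in every $L_r$,
$1\le r\le\infty$. Thus $T$ is compact in $L_p$, and therefore $P_xT$ is norm
continuous in $x$.

Let $u\in L_1$ and $u+P_xTu=0$. Then $(I+P_xT_0)u=-P_xT_1u$ is bounded, and the
Neumann series shows that $u$ is bounded. As $u=P_xu$, we get $((I+T)u,u)=0$,
so $u=0$. By the Fredholm alternative $I+P_xT$ is invertible in $L_p$, and
$k_x=-(I+P_xT)^{-1}P_xh$ is continuous in $x$.
\end{proof}

The next theorem takes the place of factorization and smooth approximation.

\begin{theorem}\label{thm:krein}
There is exactly one $q\in L_p$ with $r^q_1=k_1$. For this $q$ we have
$r^q_x=k_x$ for all $x\in[0,1]$.
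\end{theorem}

\begin{proof}
Take any $q\in L_p$ and any continuous family $v_y=P_yv_y\in L_p$, and put
\[
  \tilde v_x:=P_xq+\int_0^xq(y)S_yv_y\,dy,\qquad
  d_y:=P_y\bigl(h+(I+T)v_y\bigr).
\]
Thus $d_y$ is the error made by $v_y$ in the Krein equation. We claim that
\begin{equation}\label{eq:key}
  P_x(I+T)(\tilde v_1-\tilde v_x)=\int_x^1q(y)P_xS_yd_y\,dy.
\end{equation}
Indeed, $\tilde v_1-\tilde v_x=(I-P_x)q+\int_x^1q(y)S_yv_y\,dy$. So on $(0,x)$
the left side equals
\[
  \int_x^1q(y)\bigl(h(\cdot-y)+(I+T)S_yv_y\bigr)\,dy.
\]
Since $h(-s)=\ov{h(s)}$, on $(0,y)$ we have $h(\cdot-y)=S_yh$ and
$TS_yv_y=S_yTv_y$. This proves~\eqref{eq:key}.

Next we solve the Volterra equation
\begin{equation}\label{eq:volt}
  q+Vq=k_1,\qquad Vq:=\int_0^1q(y)S_yk_y\,dy.
\end{equation}
In $L_1$ with the equivalent norm $\int_0^1|q(s)|e^{\gamma s}\,ds$, Fubini's
theorem gives
\[
  \|V\|\le\max_{y\in[0,1]}\int_0^1|k_y(s)|e^{-\gamma s}\,ds.
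\]
The integrals are continuous in $y$ and decrease to zero as $\gamma\to\infty$,
uniformly in $y$ by Dini's theorem. Hence~\eqref{eq:volt} has a unique solution
$q\in L_1$. Since $V$ maps $L_1$ into $L_p$, we have $q=k_1-Vq\in L_p$.

\emph{Existence.} Apply~\eqref{eq:key} to this $q$ and $v_y=k_y$. Then $d_y=0$
and $\tilde v_1=k_1$, so that
\[
  P_x\bigl(h+(I+T)\tilde v_x\bigr)=P_x\bigl(h+(I+T)k_1\bigr)=0.
\]
As $\tilde v_x=P_x\tilde v_x$, this says that $\tilde v_x$
solves~\eqref{eq:kr}, whence $\tilde v_x=k_x$. In other words, the family
$k_x$ satisfies~\eqref{eq:rec}, and $k_x=r^q_x$.

\emph{Uniqueness.} Let $q\in L_p$ satisfy $r_1^q=k_1$, and
apply~\eqref{eq:key} to $v_y=r^q_y$. Now $\tilde v_x=v_x$ and $d_1=0$, so the
left side is $P_xd_1-d_x=-d_x$. Hence
$\|d_x\|_p\le\int_x^1|q(y)|\,\|d_y\|_p\,dy$, and $d_x=0$ by Gronwall's
inequality. Thus $r^q_x=k_x$ for all $x$, and~\eqref{eq:rec} at $x=1$ shows
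that $q$ is the solution of~\eqref{eq:volt}.
\end{proof}

\section{Inverse spectral problem}\label{sec:inv}

We can now prove the theorem of Albeverio, Hryniv, and Mykytyuk.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty)$ and $\{(\la_n),(\mu_n)\}\in\mathrm{SD}_p$. Then exactly one
potential $Q$ with entries in $L_p$ has $(\la_n)$ and $(\mu_n)$ as the
eigenvalues of $\sA_1$ and $\sA_2$ respectively. It is obtained as follows.
With $\al_n$ given by~\eqref{eq:phipsi} and~\eqref{eq:al}, the series
\begin{equation}\label{eq:H}
  H(s):=\Vp\sum_{n\in\bZ}\bigl(\al_ne^{-2\la_nsB}-e^{-\pi(2n+1)sB}\bigr)
\end{equation}
converges entrywise in $L_p(-1,1)$, in the Ces\`aro sense if $p=1$. The Krein
equation
\begin{equation}\label{eq:Kr}
  \tilde R(x,t)+H(x-t)+\int_0^x\tilde R(x,s)H(s-t)\,ds=0,
  \qquad0\le t\le x\le1,
\end{equation}
has a unique solution $\tilde R\in G_p$ vanishing for $t>x$, and
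\[
  Q(x)=\tilde R(x,0)JB=R(x,x)JB,\qquad
  \text{where }R(x,t):=\tilde R(x,x-t).
\]
\end{theorem}

Since $e^{-2\la sB}=[e^{2i\la s}]$ for real $\la$, we have $H=[h]$ with
\begin{equation}\label{eq:h}
  h(s):=\Vp\sum_{n\in\bZ}\bigl(\al_ne^{2i\la_ns}-e^{2i\om_ns}\bigr).
\end{equation}

\begin{lemma}\label{lem:h}
The series~\eqref{eq:h} converges in $L_p(-1,1)$, in the Ces\`aro sense if
$p=1$, and $h(-s)=\ov{h(s)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:al} there are $1$-periodic functions $g_m\in L_p$ with
Fourier coefficients $\al_n-1$ for $m=0$ and $\al_na_n^m$ for $m\ge1$, and
$\|g_m\|_p\le C\|a\|^m$. Let $\Sigma_N$ be the operator of the $N$-th partial
Fourier sum if $p>1$, and of the $N$-th Fej\'er mean if $p=1$. Expanding
$e^{2ia_ns}$ in its Taylor series, we write the corresponding sum or mean
of~\eqref{eq:h} as
\[
  e^{i\pi s}\sum_{m=0}^\infty\frac{(2is)^m}{m!}\,(\Sigma_Ng_m)(s).
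\]
By the theorems of M.~Riesz and Fej\'er, the $\Sigma_N$ are uniformly bounded
in $L_p$ and tend strongly to $I$. So we may let $N\to\infty$ term by term. The
symmetry of $h$ holds because $\al_n$ and $\la_n$ are real.
\end{proof}

\begin{lemma}\label{lem:f}
The function~\eqref{eq:h} satisfies~\eqref{eq:pos}, and the solution $k_1$
of~\eqref{eq:kr} at $x=1$ is the function $f$ of~\eqref{eq:f}.
\end{lemma}

\begin{proof}
The series~\eqref{eq:h} is Ces\`aro summable in $L_1(-1,1)$, so it may be
inserted term by term into $(h,w)$ and $(Tu,w)$ for $u\in L_1$ and
$w\in L_\infty$. The functions $e^{2i\om_ns}$ form an orthonormal basis of
$L_2$. For bounded $u$, Parseval's identity therefore gives
\[
  ((I+T)u,u)=\sum_n\al_n|\wh u(\la_n)|^2.
\]
If this sum is zero, then the small function $e^{iz}\wh u(z)$ vanishes at every
$\la_n$, and $u=0$ by Lemma~\ref{lem:zero}. This proves~\eqref{eq:pos}.

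Now let $w\in C_0^\infty(0,1)$. Then
\[
  (h+Tf,w)=\sum_n\al_n\bigl(1+\wh f(\la_n)\bigr)\ov{\wh w(\la_n)}
     -\sum_n\bigl(1+\wh f(\om_n)\bigr)\ov{\wh w(\om_n)},
\]
and both series converge absolutely. Since
$w(s)=\sum_n\wh w(\om_n)e^{2i\om_ns}$ uniformly on $[0,1]$, the second series
equals $\ov{w(0)}+(f,w)=(f,w)$. In the first, \eqref{eq:al} and~\eqref{eq:f}
give $\al_n(1+\wh f(\la_n))=-ie^{-i\la_n}/\phi'(\la_n)$. Hence
\[
  (f+h+Tf,w)=-i\sum_n\frac{W(\la_n)}{\phi'(\la_n)},\qquad
  W(z):=\int_0^1\ov{w(s)}\,e^{iz(2s-1)}\,ds.
\]
The last sum is the sum of all residues of $W/\phi$. Integration by parts shows
that $W(z)=O(|z|^{-2}e^{|\Im z|})$, so $W/\phi=O(N^{-2})$ on the
circles~\eqref{eq:lower}, and the sum is zero. As $w$ was arbitrary,
$f+h+Tf=0$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=[q]JB$ be any potential. We claim that it has the prescribed eigenvalues
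if and only if
\begin{equation}\label{eq:char}
  c_1(1,\cdot)=\phi\qquad\text{and}\qquad c_2(1,\cdot)=\psi.
\end{equation}
Sufficiency is clear. For necessity, note that $c_1(1,\cdot)-\phi$ and
$c_2(1,\cdot)-\psi$ are small by Lemmas~\ref{lem:rec} and~\ref{lem:prod}. They
vanish at the $\la_n$ and at the $\mu_n$ respectively, so Lemma~\ref{lem:zero}
applies.

The four functions in~\eqref{eq:char} are real on $\bR$.
Comparing~\eqref{eq:repr} with~\eqref{eq:f}, we see that~\eqref{eq:char} is
equivalent to $r_1^q=f$, that is, to $r_1^q=k_1$ by Lemma~\ref{lem:f}. By
Theorem~\ref{thm:krein} exactly one $q\in L_p$ has this property. Existence and
uniqueness of $Q$ are proved.

For this $q$ we have $r^q_x=k_x$. So by Lemma~\ref{lem:trace} the kernel
$\tilde R(x,t):=[k_x(x-t)]$ belongs to $G_p$, and
$\tilde R(\cdot,0)JB=[q]JB=Q$. The substitution $t\mapsto x-t$, $s\mapsto x-s$
turns~\eqref{eq:Kr} into
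\[
  R(x,t)+H(t)+\int_0^xR(x,s)H(t-s)\,ds=0,
\]
and $R(x,t)=[k_x(t)]$ satisfies this equation by~\eqref{eq:kr}. Finally, let
$D$ be the difference of two matrix solutions of it for a fixed $x$. The matrix
$H$ multiplies $(1,-i)^{\mathrm t}$ by $h$ and $(1,i)^{\mathrm t}$ by $\ov h$.
Hence the entries of $D(1,-i)^{\mathrm t}$, and the conjugates of the entries
of $D(1,i)^{\mathrm t}$, are annihilated by $I+P_xT$. By Lemma~\ref{lem:fred},
$D=0$.
\end{proof}

\appendix

\section{The algebra of Fourier coefficients}\label{app:X}

The material here is known; compare~\cite[Appendix~A]{AHM}. Give the sequence
$a=(\wh g(\pi n))\in X_p$ the norm $\|a\|:=\|g\|_p$. Then $|a_n|\le\|a\|$ and
$a_n\to0$. Finite sequences are dense in $X_p$, because trigonometric
polynomials are dense in $L_p$. Entrywise multiplication corresponds to
periodic convolution, so Young's inequality makes $X_p$ a commutative Banach
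algebra. Adding the constant sequences, with $\|\zeta+a\|:=|\zeta|+\|a\|$ for
$\zeta\in\bC$, we obtain the unital Banach algebra $\sX_p$, in which $X_p$ is a
closed ideal.

\begin{proposition}\label{pro:inv}
If $\beta\in1+X_p$ has no zero entries, then $(1/\beta_n)\in1+X_p$.
\end{proposition}

\begin{proof}
By changing finitely many entries of $\beta$ we obtain $1-a$ with $a\in X_p$
and $\|a\|<1$. Its inverse $\sum_{m\ge0}a^m$ lies in $1+X_p$ and differs from
$(1/\beta_n)$ in finitely many entries.
\end{proof}

\end{document}
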